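\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Arborescent knots with $1$-dimensional ${\rm SL}(2,\C)$-character variety}}
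\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimension of the ${\rm SL}(2,\C)$-character variety of every knot obtained by gluing two Montesinos tangles of length two. It is $1$ or $2$, and an explicit criterion decides which. This removes all genericity hypotheses from a theorem of Chen and extends it to arbitrary gluings. We then give hyperbolic knots with arbitrarily many essential Conway spheres and $1$-dimensional character variety. Finally, we give infinitely many hyperbolic knots whose exteriors contain closed essential surfaces, although no ideal point detects a closed surface.
\end{abstract}

\section{Introduction}

In this paper $G$ stands for ${\rm SL}(2,\C)$. For a finitely generated group $\Gamma$, put $\R(\Gamma)=\hom(\Gamma,G)$, and let $\X(\Gamma)$ be the affine algebraic set of characters. A representation is {\it reducible} if its image preserves a line. For a knot $K\subset S^3$ with exterior $E_K$, write $\pi(K)=\pi_1(E_K)$ and $\X(K)=\X(\pi(K))$. The reducible characters form a line, parametrized by the trace of the meridian, so $\dim\X(K)\ge 1$. Since ${\rm PSL}(2,\C)$-representations of $\pi(K)$ lift to $G$, the ${\rm PSL}(2,\C)$-character variety has the same dimension.

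Culler and Shalen \cite{CS83} attach an essential surface in $E_K$ to each ideal point of a curve in $\X(K)$. The surface can be taken to be closed exactly when all peripheral traces are finite at the ideal point (see \cite{Che13}). In that case we say that the ideal point {\it detects a closed surface}. Such ideal points exist whenever $\dim\X(K)>1$ \cite[Section 2.4]{CCGLS94}. Boyer and Zhang \cite[Question 10.3]{BZ98} asked whether a hyperbolic knot whose exterior contains a closed essential surface can have a $1$-dimensional character variety.

Several constructions of knots with $\dim\X(K)>1$ are known \cite{CL96,PP13,Ch22,CPY26}. Upper bounds are scarcer. Casella, Katerba and Tillmann \cite{CKT20} verified by computer that no ideal point detects a closed surface for $10_{152}$, $10_{153}$, $10_{154}$. Choi, Porti and Yoon \cite{CPY26} report that $10_{98}$, $10_{99}$, $10_{123}$ are the only knots in Rolfsen's table with $\dim\X(K)>1$. An infinite family answering the question of Boyer and Zhang was found by Chen \cite[Theorem 4.1]{Ch23}, who showed that $\dim\X(K)=1$ for the knots
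\begin{equation}\label{eq:Chen}
K=D\big([p_1/q_1]\ast[p_2/q_2]\ast([-q_3/p_3]+[-q_4/p_4])\big),
\end{equation}
provided that all $p_i\ge 3$, that $\gcd(p_1,p_2)=\gcd(p_3,p_4)=1$, and that the sums $q_1/p_1+q_2/p_2$ and $q_3/p_3+q_4/p_4$ are nonzero with product different from $-1$. This leads to the following problem.

\begin{que}\label{que}
Which arborescent knots have $1$-dimensional character variety?
\end{que}

We answer it completely for knots made of four rational tangles (Theorem \ref{thm:four}). There is no genericity hypothesis, and the two halves may be glued by any homeomorphism. For a knot of the form (\ref{eq:Chen}) with all $p_i\ge2$, the answer reads as follows. The dimension is $2$ if one of the two sums vanishes, or if the Riley polynomials of $q_1/p_1,q_2/p_2$ have a common factor and so do those of $q_3/p_3,q_4/p_4$. In every other case it is $1$.

Question \ref{que} remains open for larger arborescent knots, but we show that dimension $1$ puts no bound on their size. There are hyperbolic arborescent knots with any number of essential Conway spheres which have only finitely many characters with each given meridian trace (Theorem \ref{thm:chain}).

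Detecting no closed surface is a stronger property than having dimension $1$. Example \ref{exmp:detect} shows that it can fail under the hypotheses of \cite{Ch23}. We prove it for an infinite family of hyperbolic knots with closed essential surfaces, which includes the three knots of \cite{CKT20} (Theorem \ref{thm:undetected}). To our knowledge, it had not been established for any such infinite family before.

Section 2 collects facts on matrices and tangles. Section 3 studies the curves that tangles determine in the character variety of the four-punctured sphere, mainly through their ideal points. Two ideas there are taken from \cite{Ch23}: a twist coordinate that is multiplicative under tangle sum, and specialization to trace-free representations. Section 4 proves the criterion for four rational tangles, and Section 5 proves the other two theorems.

\section{Preparations}

\subsection{Algebraic aspects}

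Matrices are written in bold, and $\be$ is the identity. When a representation is understood, $\ba$ denotes the image of a group element $a$, and so on.

\begin{lem}\label{lem:pair}
Let $\ba,\bb\in G$ have trace $t$, and put $\bz=\ba\bb$, $u=\tr\bz$.
\begin{enumerate}
\item[\rm(a)] The pair $(\ba,\bb)$ is reducible if and only if $u\in\{2,t^2-2\}$. In that case $\ba,\bb$ preserve an eigenline of $\bz$.
\item[\rm(b)] If $t\ne\pm2$, only finitely many conjugacy classes of such pairs have a given $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $\tr[\ba,\bb]-2=(u-2)(u+2-t^2)$. For (b), an irreducible pair is determined up to conjugacy by $t,u$. In a reducible pair we can make $\ba$ diagonal and $\bb$ triangular, with off-diagonal entries in $\{0,1\}$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $\Gamma$ be generated by $g_1,\ldots,g_n$.
\begin{enumerate}
\item[\rm(a)] Every trace function is integral over the $\C$-algebra generated by the traces of the $g_i$ and the $g_ig_j$.
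\item[\rm(b)] An irreducible representation of $\Gamma$ is determined by its character together with its restriction to any subgroup having nonabelian image.
\end{enumerate}
\end{lem}

\begin{proof}
The traces of products of at most three generators generate the algebra of trace functions, and the trace of $g_ig_jg_k$ satisfies a monic quadratic equation over the algebra in (a); see \cite{Go09}. For (b), the character determines the conjugacy class, and a nonabelian subgroup of $G$ has centralizer $\{\pm\be\}$.
\end{proof}

Let $\Omega$ be the algebraically closed field of Puiseux series over $\C$, with its nonarchimedean absolute value. For $|y|\le1$, let $\bar y\in\C$ denote the residue of $y$. A character with values in $\Omega$ is {\it bounded} if all its values have absolute value at most $1$. An ideal point of an irreducible curve $Z\subset\X(\Gamma)$ gives an embedding $\C(Z)\to\Omega$, and hence a representation $\Gamma\to{\rm SL}(2,\Omega)$ with unbounded character. A function $y$ is finite at the ideal point if and only if $|y|\le1$, and its value there is then $\bar y$.

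\subsection{Combinatorial aspects}

A {\it tangle} $T$ is a ball containing two disjoint properly embedded arcs. It carries a {\it marking}, which identifies its boundary with a standard sphere with four points nw, sw, ne, se. Let $\pi(T)$ be the fundamental group of the complement of the arcs, and let $F=\partial T$ be the four-punctured boundary sphere. For a knot, a tangle or $F$, we write $\R_t$ and $\X_t$ for the sets of representations and characters in which all meridians have trace $t$.

The essential nonperipheral simple closed curves $c_s$ on $F$ are indexed by {\it slopes} $s=q/p\in\Q\cup\{\infty\}$, written in lowest terms with $p\ge0$. A change of marking acts on slopes through ${\rm PGL}(2,\Z)$ and preserves the distance $\Delta(q/p,q'/p')=|qp'-q'p|$. Three slopes at mutual distance $1$ form a {\it Farey triangle}. We have
$$\pi_1(F)=\langle a,b,a',b'\mid ab=a'b'\rangle,\qquad c_\infty=z:=ab,\qquad c_0=a^{-1}a',$$
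where $a,b,a',b'$ are meridians at nw, sw, ne, se. The {\it rational tangle} $[s]$ is the trivial tangle in which $c_s$ bounds a disk. Its group $\pi_1(F)/\langle\langle c_s\rangle\rangle$ is free on two meridians.

The sum $T=T_1+T_2$ places $T_1$ to the left of $T_2$. In (\ref{eq:Chen}), $\ast$ is the analogous vertical operation, and $D$ joins nw to sw and ne to se. We only consider sums without closed components. A sum has left, middle and right pairs of meridians $(a_i,b_i)$, $i=0,1,2$, with
$$a_0b_0=a_1b_1=a_2b_2=z.$$
The groups of $\partial T_1$, $\partial T_2$, $\partial T$ are generated by $\{z,a_0,a_1\}$, $\{z,a_1,a_2\}$, $\{z,a_0,a_2\}$, respectively. A representation of $\pi(T)$ is a pair of representations of $\pi(T_1),\pi(T_2)$ which agree on $a_1,b_1$.

The {\it parity} of $q/p$ is $(q:p)\in\mathbb{P}^1(\mathbb{F}_2)=\{0,1,\infty\}$. It records how $c_{q/p}$ divides the punctures into pairs. The arcs of a tangle also pair the punctures, so a tangle has a parity too. We write $\equiv$ for equality of parities. Checking the three parities shows that $[s_1]+[s_2]$ has no closed component exactly when the denominators are not both even, and that its parity is then that of $s_1+s_2$. The union of two tangles along their boundaries is a knot exactly when their parities differ on the common sphere.

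\section{Methodology}

\subsection{Characters of the four-punctured sphere}

Put $S_t=\X_t(F)$, and let $u_s$ be the trace of $c_s$. We recall Fricke's description of $S_t$ (see \cite{Go09}). For a Farey triangle $s,s',s''$, the functions $X=2-u_s$, $X'=2-u_{s'}$, $X''=2-u_{s''}$ identify $S_t$ with the cubic surface
\begin{equation}\label{eq:cubic}
(X+X'+X''+t^2-4)^2=XX'X''.
\end{equation}
If $s,s',s'''$ is the adjacent triangle, then $u_{s''}+u_{s'''}=2t^2-u_su_{s'}$. Hence each point of $S_t$, over $\C$ or $\Omega$, can be written as $u_s=2-x_s^2$, where
\begin{equation}\label{eq:Markoff}
x_s^2+x_{s'}^2+x_{s''}^2-x_sx_{s'}x_{s''}=4-t^2,\qquad x_{s''}+x_{s'''}=x_sx_{s'}.
\end{equation}
Indeed, choose square roots satisfying the first relation on one triangle, and extend them by the second. The resulting $2-x_s^2$ satisfy the same recursion as the $u_s$.

Such a function $x$ is called a {\it Markoff map}. See \cite{Bo98}, and \cite{ASWY07,Che19} for the connection with $2$-bridge links. If $\bA,\bB$ are matrices of determinant $1$ with $\tr\bA=x_\infty$, $\tr\bB=x_0$, $\tr\bB\bA=x_1$, then the $x_s$ are the traces of the primitive words:
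\begin{equation}\label{eq:word}
x_s=\tr\prod_{j=1}^p\bB\bA^{\lfloor js\rfloor-\lfloor(j-1)s\rfloor},\qquad s=q/p\in\Q.
\end{equation}

By (\ref{eq:cubic}), the set $C_s=\{u_s=2\}\subset S_t$ is a line, with coordinate $u_{s'}$ for any $s'$ at distance $1$ from $s$. Restriction identifies $\X_t([s])$ with $C_s$. In particular, an irreducible representation in $\R_t(F)$ factors through $\pi([s])$ if and only if $u_s=2$.

The surface $S_t$ contains finitely many reducible characters. For $t\ne0,\pm2$ there are three, $\nu_0,\nu_1,\nu_\infty$, indexed by parities: $u_s(\nu_k)$ equals $t^2-2$ if $s\equiv k$, and $2$ otherwise.

Next we recall the twist coordinate of \cite[Section 3.2]{Ch23}. Suppose $u=u_\infty\ne\pm2,t^2-2$. Write
$$u=-\eta-\eta^{-1},\qquad \delta=1-\frac{t^2}{u+2}\ne0,$$
and conjugate so that $\bz=\diag(-\eta,-\eta^{-1})$. The equations $\tr\ba=\tr(\ba^{-1}\bz)=t$ determine the diagonal of $\ba$ and give $\ba_{12}\ba_{21}=-\delta$. The same holds for $\ba'$. A half twist along $c_\infty$ replaces $\ba'$ by $\bb'=\ba'^{-1}\bz$, so it multiplies $\ba'_{12}$ by $\eta^{-1}$, and it shifts the integer slopes by one. Put $\mu=(\ba'_{12}/\ba_{12})^{\pm1}$, with the sign fixed once and for all by the direction of this shift. Computing $\tr(\ba^{-1}\ba')$ gives
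\begin{equation}\label{eq:twist}
2-u_n=\delta\,(2-\mu\eta^n-\mu^{-1}\eta^{-n}),\qquad n\in\Z.
\end{equation}
For $T=T_1+T_2$, the coordinates of $\partial T,\partial T_1,\partial T_2$ satisfy
\begin{equation}\label{eq:product}
\mu=\mu_1\mu_2.
\end{equation}
By (\ref{eq:twist}), a Markoff map for the character with coordinates $(\eta,\mu)$ is given by
\begin{equation}\label{eq:AB}
\begin{gathered}
\bA=\diag(\lambda,\lambda^{-1}),\qquad \bB=\begin{pmatrix}\alpha&\beta\\ \beta&\alpha'\end{pmatrix},\\
\lambda^2=\eta,\qquad \alpha^2=-\delta\mu,\qquad \alpha\alpha'=\delta,\qquad \beta^2=\delta-1.
\end{gathered}
\end{equation}

\subsection{Unbounded characters}

In this subsection characters take values in $\Omega$, and $|t|\le1$.

\begin{lem}\label{lem:short}
If a character of $\pi_1(F)$ is unbounded and $|u_s|\le1$, then there is $N>1$ such that $|x_{s'}|=N^{\Delta(s,s')}$ for all $s'\ne s$.
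\end{lem}

\begin{proof}
We may assume $s=\infty$. One of $|x_0|,|x_1|$ exceeds $1$. By the first relation in (\ref{eq:Markoff}), $|x_n|>1$ implies $|x_{n\pm1}|=|x_n|$. So all $|x_n|$ equal some $N>1$. A slope with denominator $p\ge2$ forms a Farey triangle with two slopes whose denominators $p',p''$ are positive and add up to $p$. The other triangle on these two slopes has a third vertex with denominator $|p'-p''|<p$. The second relation now gives the claim by induction on $p$.
\end{proof}

Thus an unbounded character has at most one slope $s$ with $|u_s|\le1$. We call it the {\it short slope}.

\begin{lem}\label{lem:asymptotic}
Suppose $|u_\infty|>1$, and choose $|\eta|>1$. Let $s=q/p\in\Q$ and $\omega=(-\mu)^p\eta^q$. Then $s$ is short if and only if $|\omega|=1$. In that case $\bar u_s=-\bar\omega-\bar\omega^{-1}$.
\end{lem}

\begin{proof}
In (\ref{eq:AB}) we have $\bar\delta=1$ and $|\beta|\le|\lambda|^{-1}$. If $s$ is short, Lemma \ref{lem:short} gives $|\lambda|=|x_\infty|=N^p$, and $|\alpha\lambda^n|=|x_n|=N^{np-q}$ for large $n$. Hence $|\alpha^p\lambda^q|=1$, that is, $|\omega|=1$.

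Conversely, suppose $|\omega|=1$. Fix a $2p$-th root of $\lambda$, so that $\bA^k$ makes sense for $k\in\frac1{2p}\Z$. The matrix $\bB_0=\bA^{s/2}\bB\bA^{s/2}$ has off-diagonal entries $\beta$, and its diagonal entries $\alpha\lambda^s$, $\alpha'\lambda^{-s}$ have absolute value $1$. The word in (\ref{eq:word}) is conjugate to
$$\prod_{j=0}^{p-1}\bA^{k_j}\bB_0\bA^{-k_j},\qquad k_j=\frac{p-1}{2p}-\big(js-\lfloor js\rfloor\big).$$
Since $-1<2k_j<1$, the off-diagonal entries $\beta\lambda^{\pm2k_j}$ of each factor have residue $0$. So $x_s$ has the same residue as $\alpha^p\lambda^q+\alpha'^p\lambda^{-q}$. Squaring gives $\bar x_s^2=\bar\omega+2+\bar\omega^{-1}$.
\end{proof}

\begin{cor}\label{cor:sum}
Consider a representation of $T=T_1+T_2$ over $\Omega$.
\begin{enumerate}
\item[\rm(a)] Suppose $|u_\infty|>1$ and $\partial T_i$ has short slope $s_i$ for $i=1,2$. Then $\partial T$ has short slope $s_1+s_2$. If $T_i=[s_i]$ for $i=1,2$, then the residue of $u_{s_1+s_2}$ is an algebraic number.
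\item[\rm(b)] Suppose $u_\infty\ne\pm2$ and $|u_\infty+2-t^2|=1$. If the characters of $\partial T_1,\partial T_2$ are bounded, so is that of $\partial T$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Lemma \ref{lem:asymptotic}, $s$ is short exactly when $|\mu|=|\eta|^{-s}$, so the first claim follows from (\ref{eq:product}). Suppose $T_i=[q_i/p_i]$. Then $u_{s_i}=2$ on $\partial T_i$, so $\omega_i=(-\mu_i)^{p_i}\eta^{q_i}$ has residue $-1$. For $s_1+s_2=q/p$ we have $\omega^{p_1p_2/p}=\pm\omega_1^{p_2}\omega_2^{p_1}$. Hence $\bar\omega$ is a root of unity.

(b) Put $y_n(m)=\sqrt{-\delta}\,(m\lambda^n-m^{-1}\lambda^{-n})$. By (\ref{eq:twist}), $y_n(m)^2=2-u_n$ when $m^2=\mu$. Expanding shows that
$$\sqrt{-\delta}\,(\lambda-\lambda^{-1})\,y_n(m_1m_2)=y_{n+1}(m_1)y_0(m_2)-y_n(m_1)y_{-1}(m_2).$$
The coefficient on the left has square $u_\infty+2-t^2$. Taking $m_i^2=\mu_i$, we get $|u_n|\le1$ on $\partial T$ for all $n$.
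\end{proof}

\subsection{Representations of rational tangles}

On $C_\infty$ we use the coordinate $r=u_0=\tr(\ba^{-1}\ba')$. Thus
$$x_\infty=0,\qquad x_0^2=2-r,\qquad x_1^2=r+2-t^2,$$
and the recursion in (\ref{eq:Markoff}) expresses each $x_s$ as an integer polynomial in $x_0,x_1$. Changing the sign of a Markoff map on two of the three parities gives another Markoff map. It follows that
$$x_s=x_0\phi_s,\qquad x_s=x_1\phi_s,\qquad x_s=x_0x_1\phi_s$$
for $s\equiv0$, $s\equiv1$, $s\equiv\infty$ respectively, where $\phi_s\in\Z[t,r]$. We call $\phi_s$ the {\it Riley polynomial} of $s$. It is a normalization of the polynomial attached to the $2$-bridge link $D([s])$ in \cite{Ri84,Che19}. We have $\phi_{-s}=\pm\phi_s$, and for example
\begin{equation}\label{eq:Riley}
\phi_{1/2}=1,\qquad \phi_{1/3}=1-r,\qquad \phi_{2/3}=r+1-t^2,\qquad \phi_{1/4}=-r.
\end{equation}
An irreducible representation in $\R_t(F)$ with $\bz=\be$ has $x_0x_1\ne0$. So it factors through $\pi([s])$ if and only if $\phi_s(t,r)=0$.

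\begin{lem}\label{lem:Riley}
Let $s=q/p\in\Q$.
\begin{enumerate}
\item[\rm(a)] For every $t\in\C$, the map $u_\infty:C_s\to\C$ is a polynomial of degree $p$, and $\phi_s(t,\cdot)$ has degree $\lfloor(p-1)/2\rfloor$.
\item[\rm(b)] For transcendental $t$, the map $u_\infty:C_s\to\C$ is unramified at the reducible characters, and neither $2$ nor $t^2-2$ is a root of $\phi_s(t,\cdot)$.
\item[\rm(c)] If $s,s'\in\Q$ have coprime denominators, then $\phi_s(t,r)$ has no nonconstant factor in common with $\phi_{s'}(t,r)$ or with $\phi_{s'}(t,t^2-r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{lem:short}, applied at the ideal points of $C_s$ and $C_\infty$. In particular, the leading coefficient of $\phi_s$ in $r$ is a nonzero constant.

For (b), change the marking so that the first claim concerns a function $u_s$ on $C_\infty$. Both claims then say that certain elements of $\Z[t]$ are nonzero, and we check this at $t=0$. There we may take $\bA=\diag(i,-i)$ and $\bB=\diag(\alpha,\alpha^{-1})$. With $\zeta=\alpha^2$,
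$$r=-\zeta-\zeta^{-1},\qquad x_s=i^q\alpha^p+i^{-q}\alpha^{-p},\qquad u_s=-(-1)^q(\zeta^p+\zeta^{-p}).$$
So $du_s/dr=\pm p^2\ne0$ at $r=\pm2$. Moreover $x_s$ has simple zeros as a function of $\alpha$, and those with $\alpha^4=1$ are exactly the zeros of the factor $x_0$, $x_1$ or $x_0x_1$ that was removed. Hence each root of $\phi_s(0,\cdot)$ is $-\zeta-\zeta^{-1}$ with $\zeta^{2p}=1$ and $\zeta\ne\pm1$. This proves (b).

A common factor as in (c) would have constant leading coefficient in $r$, so it would give a common root at $t=0$. The description of the roots excludes this.
\end{proof}

\begin{lem}\label{lem:commute}
Let $t$ be transcendental, $s\in\Q$, and let $\rho\in\R_t([s])$ be nonabelian. If $\ba,\bb$ commute, or $\ba',\bb'$ commute, then $\rho$ is irreducible and $\bz=\be$.
\end{lem}

\begin{proof}
Say $\ba,\bb$ commute, and write $t=\kappa+\kappa^{-1}$. Suppose $\rho$ is reducible. After conjugating, and inverting generators if necessary, the two free generators of $\pi([s])$ are sent to
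$$\bx=\diag(\kappa,\kappa^{-1}),\qquad \by=\begin{pmatrix}\kappa&1\\0&\kappa^{-1}\end{pmatrix}.$$
The equation $\ba\bb=\bb\ba$ is an identity over $\Z[\kappa^{\pm1}]$, so it persists at $\kappa=i$. There all meridians square to $-\be$, and so $\bz^2=\be$. On the other hand, $z$ is a word of even length in the generators. Hence there is an integer $k$ such that $\bz=\pm(\bx\by)^k$ in every trace-free representation, and $k\ne0$ by Lemma \ref{lem:Riley} (a). At $\kappa=i$ the matrix $\bx\by$ has infinite order, a contradiction.

So $\rho$ is irreducible. Now $\bb=\ba^{\pm1}$. If $\bb=\ba$, then $\ba'$ preserves an eigenline of $\bz=\ba^2$ by Lemma \ref{lem:pair} (a), and $\rho$ is reducible. Therefore $\bz=\be$.
\end{proof}

\subsection{Sums of two rational tangles}

For the rest of Section 3, let $T=[s_1]+[s_2]$, where $s_i=q_i/p_i$ and $p_i\ge2$. Such a tangle is a {\it Montesinos tangle of length two}. Put $f=s_1+s_2$, and let $L_T\subset S_t$ be the image of $\X_t(T)$.

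\begin{defn}\label{defn:AB}
The set of slopes $\A(T)\subset\{\infty,f\}$ and the set of parities $\B(T)\subset\{0,1\}$ are defined as follows:
\begin{itemize}
\item $\infty\in\A(T)$ if and only if $p_1,p_2\ge3$;
\item $f\in\A(T)$ if and only if $f\in\Z$ or $p_1=p_2=3$;
\item $1\in\B(T)$ if and only if $\phi_{s_1}(t,r)$ and $\phi_{s_2}(t,r)$ have a nonconstant common factor in $\Q[t,r]$;
\item $0\in\B(T)$ if and only if $\phi_{s_1}(t,r)$ and $\phi_{s_2}(t,t^2-r)$ have such a factor.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:finite}
Let $t\in\C$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] The map $\X_t(T)\to S_t$ is a finite morphism, and its image $L_T$ is closed of dimension at most $1$.
\item[\rm(b)] Suppose $\sigma\in\R_t(F)$ sends no meridian to $\pm\be$. Then its extensions in $\R_t(T)$ form a set of dimension at most $1$, which is finite if $\sigma$ is irreducible.
\end{enumerate}
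\end{lem}

\begin{proof}
(a) The group $\pi(T)$ is generated by $z,a_0,a_1,a_2$. Any two of these lie in the group of $F$, $[s_1]$ or $[s_2]$. By Lemma \ref{lem:Riley} (a), the traces of $\pi([s_i])$ are integral over $\C[u_\infty]$. So the map is finite by Lemma \ref{lem:trace} (a).

Fix a value $u_\infty\ne2,t^2-2$. The restrictions to $[s_1]$ and $[s_2]$ then lie in finitely many conjugacy classes, and they are glued along the irreducible pair $(\ba_1,\bb_1)$. So only finitely many characters have this value. The two remaining level sets of $u_\infty$ in $S_t$ are curves. Hence $\dim L_T\le1$.

(b) An extension is determined by $\ba_1$, and by (a) there are finitely many possible values of $\tr(\ba_0^{-1}\ba_1)$. This function is nonconstant on the irreducible surface of matrices $\ba_1\in G$ with trace $t$, which gives the first claim. The second follows from (a) and Lemma \ref{lem:trace} (b).
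\end{proof}

\begin{lem}\label{lem:curve}
Let $t$ be transcendental, and let $Z\subset L_T$ be an irreducible curve.
\begin{enumerate}
\item[\rm(a)] If $u_\infty$ is constant on $Z$, then $Z=C_\infty$ and $p_1,p_2\ge3$.
\item[\rm(b)] Suppose $u_\infty$ is nonconstant on $Z$. At an ideal point where $u_\infty$ has a pole, $u_f$ takes a finite algebraic value. At any other ideal point, $u_\infty$ takes the value $t^2-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemmas \ref{lem:Riley} (a) and \ref{lem:pair} (b), only finitely many conjugacy classes in $\R_t([s_i])$ have the given value of $u_\infty$. So some pair $\rho_1,\rho_2$ of such representations can be glued in infinitely many nonconjugate ways. The gluings differ by elements of the centralizer of $(\ba_1,\bb_1)$, so $\ba_1,\bb_1$ commute. An abelian $\rho_i$ would be fixed by this centralizer, so both $\rho_i$ are nonabelian. By Lemma \ref{lem:commute}, both are irreducible and $\bz=\be$. Thus $Z=C_\infty$. Each $\phi_{s_i}(t,\cdot)$ has a root, so $p_i\ge3$.

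(b) The $\Omega$-point of $Z$ given by an ideal point lifts to a representation of $\pi(T)$ over $\Omega$, with $u_\infty\notin\C$. If $|u_\infty|>1$, apply Corollary \ref{cor:sum} (a). Otherwise the characters of $[s_1],[s_2]$ are bounded by Lemma \ref{lem:short}, and Corollary \ref{cor:sum} (b) forces $|u_\infty+2-t^2|<1$.
\end{proof}

\begin{lem}\label{lem:line}
Let $t$ be transcendental. Then $C_s\subset L_T$ if and only if $s\in\A(T)$.
\end{lem}

\begin{proof}
If $C_\infty\subset L_T$, then $p_1,p_2\ge3$ by Lemma \ref{lem:curve} (a). Conversely, if $p_1,p_2\ge3$, then Lemma \ref{lem:Riley} provides a representation of $\pi(T)$ with $\bz=\be$ in which $(\ba_0,\ba_1)$ and $(\ba_1,\ba_2)$ are irreducible. Conjugating $\ba_2$ by the centralizer of $\ba_1$ gives infinitely many characters. By Lemma \ref{lem:finite} (a), $C_\infty\subset L_T$.

Now suppose $C_s\subset L_T$ with $s\ne\infty$. At the ideal point of $C_s$ the function $u_\infty$ has a pole and $s$ is short. So $s=f$ by Lemma \ref{lem:curve} (b). Put $s_3=f=q_3/p_3$, and let $Y$ be the normalization of an irreducible curve in $\X_t(T)$ lying over $C_f$. The map $u_\infty:Y\to\C$ is finite, say of degree $d$. Restriction to the three spheres $\partial[s_1],\partial[s_2],F$ factors it through finite maps
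$$Y\to C_{s_i}\quad\text{of degree }d/p_i,\qquad i=1,2,3.$$

Consider a point of $Y$ with $u_\infty=t^2-2$. Each of $\ba_0,\ba_1,\ba_2$ preserves one of the two eigenlines of $\bz$, so two of them preserve the same one. Hence at least one of the three maps sends this point to $\nu_\infty$. Now $\nu_\infty\in C_{s_i}$ only if $p_i$ is odd, and $u_\infty:C_{s_i}\to\C$ is unramified there by Lemma \ref{lem:Riley} (b). Counting the fiber over $t^2-2$ with multiplicities, we obtain
$$d\le\sum_{i:\ p_i\text{ odd}}\frac d{p_i}.$$
Since $p_1,p_2\ge2$, either $p_3=1$ or $p_1=p_2=p_3=3$. Thus $f\in\A(T)$.

Finally, suppose $f\in\A(T)$. For generic $\eta\in\C$, let $M_s$ be the nonempty set of $\mu$ such that the character with coordinates $(\eta,\mu)$ lies on $C_s$. By (\ref{eq:twist}),
$$M_0=\{1\},\qquad M_{-s}=M_s^{-1},\qquad M_{s+n}=\eta^{-n}M_s\quad(n\in\Z).$$
By (\ref{eq:product}), it suffices to find $\mu_i\in M_{s_i}$ with $\mu_1\mu_2\in M_f$, since $L_T\cap C_f$ is then infinite and closed. If $f\in\Z$, take any $\mu_1\in M_{s_1}$ and put $\mu_2=\eta^{-f}\mu_1^{-1}$. Otherwise $p_1=p_2=3$, and the displayed rules reduce us to $s_1=s_2=1/3$. We have $x_{1/3}=(x_0^2-1)x_1-x_0x_\infty$. By (\ref{eq:AB}), $M_{1/3}$ is therefore the set of roots of the cubic
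$$\big(\delta(1-\mu)^2+\mu\big)(1-\eta\mu)+(1+\eta)\mu(1-\mu).$$
Its roots $\mu_1,\mu_2,\mu_3$ have product $\eta^{-1}$. Hence $\mu_1\mu_2=\eta^{-1}\mu_3^{-1}\in M_{2/3}$.
\end{proof}

\subsection{Reducible representations}

\begin{lem}\label{lem:reducible}
Let $t$ be transcendental, and let $\sigma\in\R_t(F)$ be reducible, with character $\nu_k$.
\begin{enumerate}
\item[\rm(a)] Suppose $\sigma$ is abelian. Then it has finitely many abelian extensions to $\pi(T)$, and every nonabelian extension is irreducible. A nonabelian extension exists if and only if $k\in\B(T)$.
\item[\rm(b)] If $\sigma$ is nonabelian, it has finitely many extensions to $\pi(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $\sigma$ diagonal. If an extension is abelian on $[s_1]$ or on $[s_2]$, then $\ba_1$ is diagonal. The extension is then abelian, and there are at most two choices of $\ba_1$. In any other extension, Lemma \ref{lem:commute} shows that both restrictions are irreducible and $\bz=\be$.

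If $\bz=\be$, then either $k=1$ and $\ba_2=\ba_0$, or $k=0$ and $\ba_2=\ba_0^{-1}$. With $r=\tr(\ba_0^{-1}\ba_1)$, the trace of $\ba_1^{-1}\ba_2$ is $r$ in the first case and $t^2-r$ in the second. By Lemma \ref{lem:Riley} (b), a nonabelian extension exists exactly when the two polynomials in Definition \ref{defn:AB} have a common root $r$. As $t$ is transcendental, this means $k\in\B(T)$.

(b) There are finitely many irreducible extensions, by Lemmas \ref{lem:finite} (a) and \ref{lem:trace} (b). Take $\sigma$ upper triangular. A reducible extension is then upper triangular, with two possibilities for the diagonal of $\ba_1$. Once the diagonals are fixed, the relations of $\pi(T)$ are homogeneous linear equations in the upper right entries of the generators. So the difference of two distinct solutions would give a reducible nonabelian extension of a diagonal representation, contradicting (a).
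\end{proof}

\section{Knots made of four rational tangles}

Let $T,T'$ be Montesinos tangles of length two, glued by an arbitrary homeomorphism of their boundaries. The gluing identifies the slopes and parities of $T'$ with those of $T$. So the sets of Definition \ref{defn:AB} can be compared on the common sphere $F$.

\begin{thm}\label{thm:four}
If $K=T\cup T'$ is a knot, then
$$\dim\X(K)=\begin{cases}2,&\text{if }\A(T)\cap\A(T')\ne\emptyset\ \text{ or }\ \B(T)\cap\B(T')\ne\emptyset,\\ 1,&\text{otherwise.}\end{cases}$$
Moreover, $\dim\X_t(K)\le1$ for every $t\in\C$.
\end{thm}

\subsection{Arbitrary $t$}

Let $\rho\in\R_t(K)$ be irreducible, and let $\sigma$ be its restriction to $\pi_1(F)$. No meridian is sent to $\pm\be$. We distinguish three types of $\rho$, and use Lemma \ref{lem:finite} for each.
\begin{enumerate}
\item[(i)] $\sigma$ is irreducible. Its character lies in $L_T\cap L_{T'}$, and it has finitely many extensions. These $\rho$ form a set of dimension at most $3+\dim(L_T\cap L_{T'})\le4$.
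\item[(ii)] $\sigma$ is reducible, and $\rho$ is irreducible on one of the tangles. The restriction to that tangle lies in one of finitely many conjugacy classes. Its extensions over the other tangle form a set of dimension at most $1$. The total dimension is at most $3+1$.
\item[(iii)] $\rho$ is reducible on both tangles. The two invariant lines are distinct, so $\sigma$ is diagonalizable. It lies in one of finitely many conjugacy classes, each of dimension $2$. The total dimension is at most $2+1+1$.
\end{enumerate}
Conjugacy classes of irreducible representations have dimension $3$, and $\X_t(K)$ contains a single reducible character. Hence $\dim\X_t(K)\le1$.

\subsection{Transcendental $t$}

Let $t$ be transcendental. We first show that $L_T\cap L_{T'}$ contains a curve if and only if $\A(T)\cap\A(T')\ne\emptyset$. One direction is immediate from Lemma \ref{lem:line}.

For the other, let $Z\subset L_T\cap L_{T'}$ be an irreducible curve. Let $h,h'$ be the slopes on $F$ which are $\infty$ in the markings of $T,T'$, and let $f,f'$ be the slopes given by the sums of their fractions. Since $K$ is a knot, $f\ne f'$. Suppose neither $u_h$ nor $u_{h'}$ is constant on $Z$, and take an ideal point where $u_h$ has a pole. By Lemma \ref{lem:curve} (b), the short slope there is $f$, and $u_f$ takes an algebraic value. The same lemma for $T'$ says that either the short slope is $f'$, or it is $h'$ and its trace takes the transcendental value $t^2-2$. Both are impossible. So $u_h$ or $u_{h'}$ is constant on $Z$, and $Z$ is $C_h$ or $C_{h'}$. By Lemma \ref{lem:line}, $\A(T)\cap\A(T')\ne\emptyset$.

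Every irreducible character in $L_T\cap L_{T'}$ extends to $\pi(K)$. Therefore type (i) contributes infinitely many characters if and only if $\A(T)\cap\A(T')\ne\emptyset$.

Type (iii) does not occur, by Lemma \ref{lem:reducible} (a). Suppose type (ii) contributes infinitely many characters. Then some reducible $\sigma$ has an irreducible extension over one tangle and infinitely many extensions over the other. By Lemma \ref{lem:reducible}, $\sigma$ is abelian and its character is $\nu_k$ with $k\in\B(T)\cap\B(T')$.

Conversely, let $k\in\B(T)\cap\B(T')$. A diagonal $\sigma$ with character $\nu_k$ has irreducible extensions over both tangles. Fixing one and conjugating the other by diagonal matrices gives infinitely many characters, by Lemma \ref{lem:trace} (b).

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:four}]
All fibers of $t:\X(K)\to\C$ have dimension at most $1$. So $\dim\X(K)\le2$, and a $2$-dimensional component has infinite fibers over all but finitely many $t$. If one of the two intersections is nonempty, the fibers over all transcendental $t$ are infinite, so $\dim\X(K)=2$. Otherwise these fibers are all finite, so $\dim\X(K)=1$.
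\end{proof}

\begin{cor}\label{cor:Chen}
Let $K$ be a knot of the form {\rm(\ref{eq:Chen})} with all $p_i\ge2$, and put $\phi_i=\phi_{q_i/p_i}$. Then $\dim\X(K)=2$ if one of the following holds, and $\dim\X(K)=1$ otherwise:
\begin{enumerate}
\item[\rm(a)] $q_1/p_1+q_2/p_2=0$ or $q_3/p_3+q_4/p_4=0$;
\item[\rm(b)] $\phi_1,\phi_2$ have a nonconstant common factor, and so do $\phi_3,\phi_4$.
\end{enumerate}
Condition {\rm(b)} fails as soon as one of $\gcd(p_1,p_2)$, $\gcd(p_3,p_4)$ equals $1$.
\end{cor}

\begin{proof}
A quarter turn carries $[p_1/q_1]\ast[p_2/q_2]$ to $T=[-q_1/p_1]+[-q_2/p_2]$. So $K$ is the union of $T$ and $T'=[-q_3/p_3]+[-q_4/p_4]$, with the slope $s$ of $T'$ glued to the slope $1/s$ of $T$. The only parity that can lie in $\B(T)\cap\B(T')$ is $1$, and this gives (b).

Let $f,f'$ be the sums of the fractions of $T,T'$. In the marking of $T$ we have $\A(T)\subset\{\infty,f\}$ and $\A(T')\subset\{0,1/f'\}$, and $f\not\equiv1/f'$ because $K$ is a knot. So these sets can meet only if $f=0$ or $f'=0$. If $f=0$, then $f'\not\equiv\infty$. Thus $p_3,p_4$ are odd, hence at least $3$, and the sets do meet. The case $f'=0$ is symmetric. The last claim is Lemma \ref{lem:Riley} (c).
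\end{proof}

\begin{rmk}
The deformations which conjugate one piece by a centralizer are instances of bending. When $h=h'$, the knot is a Montesinos knot, and such deformations appear in \cite{PP13,Ch22}. Those in Corollary \ref{cor:Chen} (a) are of the kind obtained from split links in \cite{CPY26}. The main content of Theorem \ref{thm:four} is that the list is complete. The exceptional line $C_{2/3}\subset L_{[1/3]+[1/3]}$ contributes only when $\Delta(h,h')=3$, so it is not seen in the family (\ref{eq:Chen}).
\end{rmk}

\section{A family of knots with many Conway spheres}

Call the tangles $[\pm1/2]$ {\it clasps}. Start with a rational tangle $T_0$. For $j=1,\ldots,m$, change the marking of $T_{j-1}$ arbitrarily, and put $T_j=T_{j-1}+[\pm1/2]$. Finally, glue a rational tangle to $T_m$. If the result is a knot, we call it a {\it clasp chain} of length $m$. For instance, the presentation of the Conway knot in \cite[Section 3.4]{Ch23} shows that it is a clasp chain of length $3$.

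\begin{thm}\label{thm:chain}
If $K$ is a clasp chain, then $\X_t(K)$ is finite for every $t\in\C$. In particular, $\dim\X(K)=1$.
\end{thm}

\begin{thm}\label{thm:undetected}
Let $K$ be a clasp chain of length $2$. At every ideal point of $\X(K)$, the trace of the meridian or of the longitude has a pole. Thus no ideal point detects a closed surface.
\end{thm}

Put $F_j=\partial T_j$, and call the part $W_j$ of the knot complement between $F_{j-1}$ and $F_j$ a {\it shell}. In a shell, the inner ball, the clasp and the outer ball are joined cyclically by pairs of arcs. So the definition of a clasp chain is symmetric in its two ends.

The group of a shell is generated by the elements $z,a_0,a_1,a_2$ of the sum defining $T_j$. Since $T+[1/2]=(T+[1])+[-1/2]$, we may choose the sign of each clasp. We choose it so that the Wirtinger relations give
\begin{equation}\label{eq:clasp}
b_2=a_1^{-1}a_2^{-1}a_1,\qquad z=a_2a_1^{-1}a_2^{-1}a_1.
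\end{equation}
A clasp joins its two left ends, and $T_j$ has no closed component. Hence, in the marking of $W_j$,
\begin{equation}\label{eq:parity}
T_{j-1}\not\equiv\infty,\qquad T_j\equiv\infty.
\end{equation}

\subsection{Restrictions to the spheres}

\begin{lem}\label{lem:bounded}
A representation of $\pi(K)$ over $\Omega$ with $|t|\le1$ has bounded character on every $F_j$ and every $W_j$.
\end{lem}

\begin{proof}
We claim that if the character is unbounded on $F_j$, then it has a short slope with the parity of $T_j$. This is clear for $j=0$. Let $j\ge1$. If $|u_\infty|\le1$, the claim follows from (\ref{eq:parity}). Otherwise the character is also unbounded on $F_{j-1}$, where by induction it has a short slope $s\not\equiv\infty$. By Corollary \ref{cor:sum} (a), $F_j$ has the short slope $s\pm1/2\equiv\infty$. This proves the claim.

By symmetry, the short slope also has the parity of the tangle outside $F_j$. The two parities differ because $K$ is a knot, and the short slope is unique. So the character is bounded on every $F_j$. It is then bounded on each clasp by Lemma \ref{lem:short}, and on each shell by Lemma \ref{lem:trace} (a).
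\end{proof}

\begin{lem}\label{lem:special}
Let $\rho\in\R_t(K)$ be irreducible.
\begin{enumerate}
\item[\rm(a)] If $t=\pm2$, then $\rho$ is irreducible on every $F_j$.
\item[\rm(b)] If $t=0$ and $\bz=-\be$ in $W_j$, then $\rho$ is nonabelian on $F_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each meridian has a unique eigenline. Suppose $\rho$ is reducible on one boundary sphere of a shell. Then $\tr\bz=2$, so $\ba_1$ and $\ba_2$ share their eigenline by (\ref{eq:clasp}). Hence the whole shell group preserves the invariant line of that sphere. Continuing in both directions shows that $\rho$ is reducible, a contradiction.

(b) We work in ${\rm PSL}(2,\C)$, where meridians are involutions. The quotient of $\pi_1(F_k)$ by the squares of the meridians is $\Z^2\rtimes\Z/2$, and $c_{q/p}$ maps to the translation $\pm(q,p)$. Let $\Lambda_k$ be the image of $\Z^2$ under $\rho$. Consider the following property:
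\begin{quote}
$(P_k)$\quad $\Lambda_k$ is a nontrivial finite cyclic $2$-group, and it is generated by the image of $c_s$ whenever $s\equiv T_k$.
\end{quote}
Property $(P_0)$ is false, since the rational tangle $T_0$ kills such a curve.

Suppose that in $W_k$ the group $\Lambda_k$ is a finite $2$-group generated by $\bz$, and that $\bg=\ba_2\ba_1$ is nontrivial. By (\ref{eq:clasp}), $\bg^2=\bz$, so $\bg$ generates a nontrivial finite cyclic $2$-group. Since $\ba_0\ba_2\in\Lambda_k$, the element $\ba_0\ba_1=(\ba_0\ba_2)\bg$ is an odd power of $\bg$. Thus on $F_{k-1}$ the curve $c_\infty$ maps to $\bg^2$, and $c_0$ maps to an odd power of $\bg$. So $\Lambda_{k-1}=\langle\bg\rangle$, and it is generated by the image of $c_{q/p}$ whenever $p$ is odd. By (\ref{eq:parity}), $(P_{k-1})$ holds.

The supposition of the last paragraph follows from $(P_k)$, by (\ref{eq:parity}). It also holds for $k=j$ if (b) fails. Indeed, $\Lambda_j$ is then trivial, while $\ba_1,\ba_2$ anticommute in $G$. Descending induction would give $(P_0)$, a contradiction.
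\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The characters in $\X_t(K)$ have finitely many restrictions to each $F_j$ and $W_j$. Otherwise one of the corresponding trace functions would have a pole at an ideal point of a curve in $\X_t(K)$, contrary to Lemma \ref{lem:bounded}.

Let $\rho\in\R_t(K)$ be irreducible. Its restriction to $F_m$ factors through the group of the outer rational tangle. By Lemmas \ref{lem:pair} (b) and \ref{lem:special} (a), this restriction lies in one of finitely many conjugacy classes. It remains to show that the restriction to $F_j$ leaves finitely many possibilities for the restriction to $W_j$, that is, for $\ba_1$.

For $t=\pm2$, this follows from Lemmas \ref{lem:special} (a) and \ref{lem:trace} (b). For $t\ne\pm2$, take $\ba_2$ diagonal. Given one solution $\ba_1$ of (\ref{eq:clasp}), the others are $\diag(y,y^{-1})\ba_1$. At most two of these have trace $t$, unless the diagonal of $\ba_1$ is zero. In that case $t=0$, the pair $(\ba_1,\ba_2)$ is irreducible, and $\bz=-\be$. Lemmas \ref{lem:special} (b) and \ref{lem:trace} (b) then give finiteness again.
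\end{proof}

\subsection{Ideal points}

We prove Theorem \ref{thm:undetected}. Put $T=T_1$ and $F=F_1$. The complementary tangle $T'$ is also the sum of a rational tangle and a clasp. Take an ideal point with $|t|\le1$, and let $\rho$ be the associated representation. We must show that the longitude has an eigenvalue of absolute value different from $1$.

Write $t=\kappa+\kappa^{-1}$ and $\xi=(\kappa-\kappa^{-1})/2$. By Theorem \ref{thm:chain}, $t$ is nonconstant on the curve, so $0<|\xi|\le1$. The entries of $\rho$, together with $\kappa$, lie in a discretely valued field $\C((\varpi))\subset\Omega$.

\medskip
\noindent{\bf Step 1: two invariant norms.}
By Lemma \ref{lem:bounded}, each of $\pi(T),\pi(T')$ fixes a vertex of the Bruhat--Tits tree of this field \cite{Se80}. They fix no common vertex, since the character of $\rho$ is unbounded. Choose a closest pair of fixed vertices, at distance $d$, and put $\epsilon=|\varpi|^d<1$. In a suitable basis, $\pi(T)$ and $\pi(T')$ preserve the norms
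$$\|(x,y)\|=\max(|x|,|y|),\qquad \|(x,y)\|'=\max(\epsilon|x|,|y|),$$
respectively. Conjugation by $\left(\begin{smallmatrix}0&1\\ \varpi^d&0\end{smallmatrix}\right)$ interchanges the roles of $T$ and $T'$. For a matrix, $\|\cdot\|$ denotes the largest absolute value of an entry.

The matrices in $\rho(\pi_1(F))$ preserve both norms, so their lower left entries have absolute value at most $\epsilon$. Their reductions therefore preserve the line $\ell=\C(1,0)$. By minimality of $d$, the reduction of $\rho(\pi(T))$ does not preserve $\ell$. Since $\pi(T)$ is generated by $\pi_1(F)$ and $a_1$, we get $\bar\ba_1\ell\ne\ell$.

Number the coherently oriented meridians of $F$ so that
$$\{m_1,m_2\}=\{a_0,b_0\},\qquad \{m_3,m_4\}=\{a_2^{-1},b_2^{-1}\}.$$
The arc of $T$ that lies entirely in its clasp joins the punctures $3,4$. Since $K$ is a knot, we can arrange the numbering so that the corresponding arc of $T'$ joins $2,4$. Write
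$$\rho(m_i)=\frac t2\be+\bx_i,\qquad \bx_i=\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&-\alpha_i\end{pmatrix},\qquad \alpha_i^2+\beta_i\gamma_i=\xi^2,\qquad |\gamma_i|\le\epsilon.$$
By (\ref{eq:clasp}),
\begin{equation}\label{eq:swap}
\bx_4=-\bg\bx_3\bg^{-1},\qquad\text{where }\bg=\ba_1^{\pm1}\text{ and }\bar\bg\ell\ne\ell.
\end{equation}
The meridians that play the same role for $T'$ are conjugates in $\pi_1(F)$ of the $m_i$, or of all their inverses. Such a conjugation preserves the operator norms of $\bx_i$ for both norms, and changes $\alpha_i$ by an element of absolute value at most $\epsilon$. So the estimates below can be transferred from $T$ to $T'$.

\medskip
\noindent{\bf Step 2: the number $n=\|\bx_3\|=\|\bx_4\|$ exceeds $\epsilon$.}
We have $n\ge|\xi|$, so this is clear if $|\xi|=1$. Suppose $|\xi|<1$. Then all $|\alpha_i|<1$, and each $\bar\bx_i$ kills $\ell$. By (\ref{eq:swap}), $\bar\bx_3$ also kills $\bar\bg^{-1}\ell$, so $n<1$. The meridians $m_1,m_2$ are conjugate in $\pi(T)$ to $a_1^{\pm1}$, whose reduction is not scalar. So $|\beta_1|=|\beta_2|=1$. The same two facts for $T'$ give $|\gamma_4|<\epsilon$ and $|\gamma_3|=\epsilon$.

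Put $\by=\bz-\be$. As $z^{-1}$ is the product of $m_3,m_4$ in some order, we have $\|\by\|\le n$ and $|\by_{21}|=\epsilon$. Also $\tr\by=-\det\by$, and $\tr(\ba_0^{-1}\by)=\tr\bb_0-\tr\ba_0=0$. With $a_0=m_i$, $i\in\{1,2\}$, the last equation reads
$$\beta_i\by_{21}=-\frac t2\det\by-\alpha_i(\by_{11}-\by_{22})-\gamma_i\by_{12}.$$
The left side has absolute value $\epsilon$, and each term on the right has absolute value less than $n$. Hence $\epsilon<n$.

\medskip
\noindent{\bf Step 3: the diagonal entries.}
Divide $\bx_3,\bx_4$ by a scalar of absolute value $n$ and reduce. By Step 2, we obtain nonzero traceless matrices preserving $\ell$. By (\ref{eq:swap}), the first of them has the two eigenlines $\ell$ and $\bar\bg^{-1}\ell$. So it is not nilpotent, which gives $n=|\xi|$, and its eigenvalues on these two lines are opposite. Using (\ref{eq:swap}) once more, we see that $\alpha_3/\xi$ and $\alpha_4/\xi$ have the same residue $\pm1$. The same argument for $T'$ applies to $\alpha_2/\xi$ and $\alpha_4/\xi$. After replacing $\kappa$ by $\kappa^{-1}$ if necessary, we have
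\begin{equation}\label{eq:alpha}
\epsilon<|\xi|,\qquad |\alpha_i-\xi|<|\xi|\quad(i=2,3,4).
\end{equation}
On $\rho(\pi_1(F))$, the upper left entry is multiplicative up to errors of absolute value at most $\epsilon$. The product of the $m_i$ in some order is $1$, and $t/2+\xi=\kappa$. Therefore
\begin{equation}\label{eq:alpha1}
|t/2+\alpha_1-\kappa^{-3}|<|\xi|.
\end{equation}

\medskip
\noindent{\bf Step 4: the longitude.}
For a nonzero vector $w=(x,y)$, put $\theta(w)=\|w\|/\|w\|'$. This is the point of the interval $[1,\epsilon^{-1}]$ nearest to $|x/y|\in[0,\infty]$. Let $w_i^{\pm}$ be an eigenvector of $\rho(m_i)$ for $\kappa^{\pm1}$, and put $\tau_i=\theta(w_i^+)/\theta(w_i^-)$. We claim that one eigenvalue $l$ of the longitude satisfies
\begin{equation}\label{eq:longitude}
|l|^2=\tau_1\tau_2\tau_3\tau_4.
\end{equation}
The flat bundle of $\rho$ carries the parallel norm $\|\cdot\|$ over $T$, and the parallel norm $\|\cdot\|'$ over $T'$. Over $\partial E_K$ it splits into the two eigenline bundles of the meridian. Transport a vector in either line once around the longitude. Its norm is constant along each of the four arcs. At a puncture it is multiplied by $\theta$ or $\theta^{-1}$, according as we enter or leave $T$. Entering and leaving alternate, and the $m_i$ alternately agree and disagree with the oriented meridian of $K$. Dividing the results for the two lines gives (\ref{eq:longitude}).

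Suppose $|\alpha_i-\xi|<|\xi|$. We may take $w_i^+=(\alpha_i+\xi,\gamma_i)$ and $w_i^-=(-\beta_i,\alpha_i+\xi)$. Their ratios $|x/y|$ are $|\xi/\gamma_i|>1$ and $|\beta_i/\xi|<\epsilon^{-1}$. The first ratio is the larger, because $|\beta_i\gamma_i|=|\xi^2-\alpha_i^2|<|\xi|^2$. So $\tau_i>1$. By (\ref{eq:alpha}), this applies to $i=2,3,4$.

It remains to consider $\tau_1$. If $|\xi|=1$, then $\bar\kappa^2\ne1$, and the residue of $t/2+\alpha_1$ is $\bar\kappa$ or $\bar\kappa^{-1}$. The second is excluded by (\ref{eq:alpha1}). So $|\alpha_1-\xi|<|\xi|$ and $\tau_1>1$. If $|\xi|<1$, then $\bar\kappa^2=1$. Since $\kappa^{-3}-t/2=-(2\kappa^{-2}+1)\xi$, inequality (\ref{eq:alpha1}) shows that $\alpha_1/\xi$ has residue $-3$. We may then take $w_1^\pm=(\alpha_1\pm\xi,\gamma_1)$, and $|\alpha_1\pm\xi|=|\xi|$ gives $\tau_1=1$.

In both cases $|l|>1$ by (\ref{eq:longitude}). This proves Theorem \ref{thm:undetected}. \qed

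\subsection{Conclusion and discussion}

\begin{cor}\label{cor:examples}
For every $k\ge1$ there are infinitely many hyperbolic arborescent knots with $\dim\X(K)=1$ which have $k$ disjoint, pairwise nonparallel essential Conway spheres. Their exteriors contain closed essential surfaces. For $k=1$ they can be chosen so that no ideal point detects a closed surface.
\end{cor}

\begin{proof}
Take a clasp chain of length $m=k+1$ whose two end tangles have odd denominators $p,p'\ge3$ in the markings of the adjacent shells. Such chains exist for all $p,p'$, since being a knot is only a condition on parities.

The spheres $F_1,\ldots,F_{m-1}$ lift to tori in the double branched cover. These tori cut it into Seifert pieces. The end pieces fiber over disks with cone points of orders $2,p$ and $2,p'$, and the others fiber over annuli with one cone point of order $2$. By (\ref{eq:parity}), the fibers of adjacent pieces differ. So the cover is irreducible and this is its JSJ decomposition. It follows that $K$ is prime and the $k$ spheres are essential and pairwise nonparallel. Varying $p$ gives infinitely many knots.

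By the classification of nonhyperbolic arborescent links \cite{BS16,FG09}, a prime arborescent knot is either hyperbolic or a torus knot. Torus knots have no essential Conway sphere, so $K$ is hyperbolic. The meridian of $K$ is a boundary slope, and for a knot in $S^3$ this implies that $E_K$ contains a closed essential surface \cite[Theorem 2.0.3]{CGLS87}. Now apply Theorems \ref{thm:chain} and \ref{thm:undetected}.
\end{proof}

The knots $10_{152}$, $10_{153}$, $10_{154}$ have Conway notations $(3,2){-}(3,2)$, $(3,2){-}(21,2)$, $(21,2){-}(21,2)$, so they are clasp chains of length $2$. Theorem \ref{thm:undetected} thus recovers the main theorem of \cite{CKT20} without computer calculation. The Conway spheres themselves, which have boundary, are associated to ideal points by a theorem of Paoluzzi and Porti \cite{PP12}.

In \cite[Section 4.6]{Ch23}, the non-detection of a closed surface is inferred from $\dim\X(K)=1$. The next example shows that dimension $1$ does not by itself prevent closed surfaces from being detected.

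\begin{exmp}\label{exmp:detect}
In (\ref{eq:Chen}), take $q_1/p_1=q_3/p_3=2/3$ and $q_2/p_2=q_4/p_4=1/4$. This is a knot satisfying all the hypotheses of \cite[Theorem 4.1]{Ch23}, and $\dim\X(K)=1$. By (\ref{eq:Riley}), $\phi_{2/3}$ and $\phi_{1/4}$ both vanish at $(t,r)=(1,0)$, where $r\ne2,t^2-2$. So for $t=1$, a diagonal representation of $\pi_1(F)$ with character $\nu_1$ has irreducible extensions over both tangles. Conjugating one of them by diagonal matrices gives a curve in $\X(K)$.

The two tangles have parities $\infty$ and $0$ on $F$. Hence the four meridians of $F$, oriented using $K$, have the same image. The longitude is a product of four elements, lying alternately in the two tangle groups, each of which conjugates one of these meridians to the next. Their images are therefore diagonal, and they are unchanged by the conjugation. So all peripheral traces are constant on the curve, and its ideal points detect closed surfaces.
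\end{exmp}

The example also shows what stands in the way of a full answer to Question \ref{que}. Suppose a knot contains $k$ disjoint copies of $[2/3]+[1/4]$, oriented so that the abelian representation with $t=1$ has character $\nu_1$ on each boundary. The $k$ irreducible extensions can be conjugated independently, which gives $\dim\X_1(K)\ge k-1$. For larger arborescent knots, therefore, coprimality of denominators does not suffice, and one must also control coincidences at individual values of $t$.

\end{document}
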